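\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Faithful representations under contractions of Lie algebras:
existence of finite-dimensional limits and their minimal dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

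\begin{abstract}
A necessary and sufficient condition is found for a contracted Lie algebra to have a faithful
finite-dimensional representation which is a limit of representations of the initial algebra.
For the In\"on\"u--Wigner contraction of $\g$ with respect to a subalgebra $\h$ it says that
$\h\cap[\g,\g]$ is algebraic. The condition holds for all contractions of solvable algebras and fails
for some contractions of the Lorentz algebra. Finally, contractions of nilpotent algebras of arbitrarily
large dimension $n$ are constructed for which every faithful limit has dimension at least
$2^{n^{1/4}/41}$, although the initial and the contracted algebra both have faithful representations
of dimension at most $2n$.
\end{abstract}

\section{Introduction}

It is much easier to contract a Lie algebra than to contract its representations. In a contraction
\cite{segal,IW,saletan,DM} some generators are multiplied by a small parameter $\ep$. The commutation
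relations have a limit, but the matrices of these generators simply tend to zero, and the resulting
representation is not faithful. This difficulty was pointed out in 1953 by In\"on\"u and Wigner
\cite{IW}.

Two remedies go back to their paper. The first is to keep the representation fixed and to subject it
to a similarity transformation which is singular at $\ep=0$. The second is to let the representation
itself vary with $\ep$. Both have been developed for particular algebras and particular types of
contractions, see, e.g., \cite{WW,MP,BHS}. If infinite-dimensional spaces are allowed, the enveloping
algebra always supplies a faithful limit. For matrices the basic problem remains: {\it for which
contractions does a faithful limit exist, and how large must the matrices be?}

The closest general result known to us is due to Daboul \cite{daboul}, see the survey \cite{burde}.
She calls a representation {\it conserved} if the first remedy gives a faithful limit, and uses
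conserved representations to lift contractions to group schemes. Their existence is a hypothesis of
her theorem. It is satisfied, for instance, when the contracted algebra has trivial centre, because
the adjoint representation is then conserved. Ado's theorem over principal ideal domains
\cite{weigel} does not solve the problem, since it gives a family which is faithful for $\ep\ne0$
only. For nilpotent algebras one can use Birkhoff's construction \cite{birkhoff}, whose dimension
grows exponentially with the nilpotency class. We know of no earlier general criterion, and of no
earlier result showing that such growth is needed for contractions.

The paper has three aims: (1) to find, for an arbitrary contraction which is meromorphic in $\ep$ and
for each of the two remedies, exactly which elements are represented trivially in all limits;
(2) to deduce a finite test for the existence of a faithful limit; (3) to show that for nilpotent
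algebras of dimension $n$ and class $c\le n^{1/5}$ Birkhoff's bound, which is of order $n^c$, is
optimal up to a constant factor in the exponent.

Section 2 contains definitions and the facts about algebraic Lie algebras which we use. The criterion
is proved in Section 3 (Theorem 1) and illustrated in Section 4. In Section 5, which is independent of
Sections 3 and 4, we prove the bounds on the dimension (Theorem 2 and Corollary 3). The results are
discussed in Section 6.

\section{Definitions and properties of contractions and of limit representations}

All Lie algebras and representations are finite-dimensional. We work over $\C$. Real contractions are
covered by complexification: if a complex representation of a real algebra is faithful, its sum with
the conjugate representation is faithful on the complexified algebra.

Let $O$ be the ring of convergent power series in $\ep$ and $K$ its field of fractions. The algebraic
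closure $\bar K$ consists of convergent Puiseux series. Those without negative powers form a ring
$\bar O$, and $\lambda(0)$ denotes the constant term of $\lambda\in\bar O$. A {\it lattice} in a vector
space over $K$ is the $O$-span of a basis.

Let $\g$ be a Lie algebra of dimension $n$ and put $\g_K=\g\otimes K$. A {\it contraction} of $\g$ is
given by a transformation $W=W(\ep)\in GL(\g_K)$ for which the limit
\[
[x,y]_0=\lim_{\ep\to0}W^{-1}[Wx,Wy]
\]
exists for all $x,y\in\g$. Equivalently, the lattice $L=W(\g\otimes O)$ is closed under the bracket.
The contracted algebra is $\g_0=L/\ep L$. If $We_i=\ep^{w_i}e_i$ in some basis, with integers
$w_i\ge0$, we speak of a {\it generalized In\"on\"u--Wigner contraction} with respect to the subalgebra
$\h$ spanned by the $e_i$ with $w_i=0$. The ordinary one has $w_i\in\{0,1\}$.

A representation $\rho_0$ of $\g_0$ in $\C^N$ is called
\begin{itemize}
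\item a {\it limit of the first kind} if $\rho_0(x)=\lim U^{-1}\rho(Wx)U$ for a representation $\rho$
of $\g$ and a matrix $U\in GL_N(K)$;
\item a {\it limit of the second kind} if $\rho_0(x)=\lim\rho_j(W(\ep_j)x)$ for some non-zero numbers
$\ep_j\to0$ and arbitrary representations $\rho_j$ of $\g$ in $\C^N$.
\end{itemize}
Every limit of the first kind is also of the second kind.

We treat both kinds together. A representation of $\g_K$ over $K$ is called {\it admissible} if it
contains an $L$-stable lattice. When dealing with the first kind we require in addition that it be
obtained from a representation of $\g$ by extension of scalars. An $L$-stable lattice $M$ in an
admissible representation is also called admissible. Direct sums, tensor products and duals of
admissible lattices are admissible, and $\bar M=M/\ep M$ is a $\g_0$-module.

\stat{Lemma 1}{For each kind, the modules $\bar M$ with $M$ admissible are limits, and every limit is
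a quotient of one of them.}

\pf For the first kind this is the definition, with $M=UO^N$. For the second kind, the matrices of the
elements $Wx$ in a basis of $M$ are holomorphic in $\ep$, so $\bar M$ is a limit. Conversely, the pairs
$(\ep,\sigma)$, where $\sigma$ is a representation in $\C^N$ of the bracket $W^{-1}[Wx,Wy]$, form a
complex analytic set. If $\rho_0$ is a limit, then $(0,\rho_0)$ lies in the closure of the part where
$\ep\ne0$. By the curve selection lemma it lies on a holomorphic curve $(t^k,\sigma(t))$ in this set.
Then $L$ acts on $\C\{t\}^N$, which is a free $O$-module of rank $kN$, and $\rho_0$ is its quotient
by $t$. \qed

\stat{Lemma 2}{There is a faithful representation of $\g$ whose extension to $K$ is admissible.}

\pf Let $\fr$ be the radical of $\g$ and $\fs=\g/\fr$. Every irreducible representation of $\g$ has the
form $V\otimes\chi$, where $V$ is a representation of $\fs$ and $\chi$ is a character of $\g$. Let
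$\chi_i$ be the characters occurring in the composition factors of the adjoint representation. The
nilradical is their common kernel in $\fr$. By Ado's theorem \cite[\S7]{bourbaki} there is a faithful
representation $\rho$ in which the nilradical acts nilpotently. The characters occurring in $\rho$ are
therefore linear combinations of the $\chi_i$.

Let $x\in L$. The eigenvalues of $\ad x$ lie in $\bar O$. Taking traces in the composition factors we
get $\chi_i(x)\in O$. The eigenvalues of $x$ in any representation of $\fs$ are rational combinations
of its eigenvalues in the adjoint representation of $\fs$, so they lie in $\bar O$ too. Hence
$\rho(x)$ is integral over $O$. By the Poincar\'e--Birkhoff--Witt theorem the unital $O$-algebra
generated by $\rho(L)$ is a finitely generated $O$-module. Applying it to any lattice we obtain an
$L$-stable one. \qed

Let us recall the facts of Chevalley's theory which we need, see \cite{chevalley} and
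\cite[Ch.~II]{borel}. Let $F$ be an algebraically closed field of characteristic zero. For a matrix $a$
and a $\Q$-linear map $f:F\to F$ let $f(a)$ be the matrix which acts as the scalar $f(\lambda)$ on the
generalized $\lambda$-eigenspace of $a$. For a Lie algebra $\fa\subset\gl(V)$ let $\fa^{\alg}$ be the
smallest Lie algebra of an algebraic subgroup of $GL(V)$ which contains $\fa$. A {\it tensor space}
over $V$ is a finite direct sum of spaces $V^{\otimes p}\otimes V^{*\otimes q}$.
\begin{itemize}
\item[(A1)] If $\fa$ is spanned by matrices $a_i$, then $\fa^{\alg}$ is spanned by the $a_i$ and all
$f(a_i)$.
\item[(A2)] $[\fa^{\alg},\fa^{\alg}]=[\fa,\fa]$.
\item[(A3)] A matrix belongs to $\fa^{\alg}$ if and only if it preserves all $\fa$-stable subspaces of
all tensor spaces over $V$.
\item[(A4)] If $B$ is a closed normal subgroup of an algebraic group $A\subset GL(V)$, then some
subquotient of a tensor space over $V$ is a representation of $A$ with kernel $B$.
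\end{itemize}

\section{Existence of faithful limits}

Fix one of the two kinds. Let $X$ be the vector space of admissible one-dimensional representations
$\chi$. They satisfy $\chi(L)\subset O$, and we put
\begin{equation}\label{Lo}
L^\circ=\{x\in L:\ \chi(x)(0)=0\ \text{for all }\chi\in X\}.
\end{equation}
This lattice contains $\ep L$ and $[L,L]$. For the first kind $X$ consists of the characters of $\g$
which map $L$ into $O$. For the second kind $L^\circ=(L\cap[\g_K,\g_K])+\ep L$.

Let $\rho$ be admissible, $x\in L$, and let $f:\C\to\C$ be $\Q$-linear. For $\mu\in\C$ denote by
$P_\mu$ the spectral projector of $\rho(x)$ which corresponds to all eigenvalues $\lambda\in\bar O$
with $\lambda(0)=\mu$. By Hensel's lemma $P_\mu$ is a polynomial in $\rho(x)$ with coefficients in $O$.
Hence the operator
\[
\rho(x)^f=\sum_\mu f(\mu)P_\mu
\]
preserves every $L$-stable lattice $M$. If $x$ acts on $\bar M$ by a matrix $a$, this operator acts on
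$\bar M$ by $f(a)$.

\stat{Lemma 3}{For $x\in L^\circ$ there is a unique element $x^f\in[\g_K,\g_K]$ such that
$\rho(x^f)=\rho(x)^f$ for all admissible $\rho$.}

\pf First let $\rho$ be faithful, and let $\mathfrak G$ be the algebraic hull of
$\rho(\g_K)\otimes\bar K$. The map $\lambda\mapsto f(\lambda(0))$ extends $\Q$-linearly from $\bar O$
to $\bar K$. So by (A1) the semisimple operator $\sigma=\rho(x)^f$ belongs to $\mathfrak G$.

Let $\tau$ be the trace of $x$ in a composition factor of $\rho$ over $\bar K$. Then $\tau(0)=0$.
Indeed, for the first kind the factor comes from a representation of $\g$ and its trace belongs to
$X$. For the second kind $x=x'+\ep x''$ with $x'\in[\g_K,\g_K]$ and $x''\in L$, so that
$\tau\in\ep\bar O$. Thus the trace $f(\tau(0))$ of $\sigma$ vanishes in each composition factor.

Being semisimple, $\sigma$ lies in a reductive complement $\mathfrak l$ to the unipotent radical of
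$\mathfrak G$. The composition factors are irreducible $\mathfrak l$-modules, and their sum is a
faithful $\mathfrak l$-module. The central component of $\sigma$ acts in each of them as a scalar with
zero trace, so it is zero. Thus $\sigma\in[\mathfrak l,\mathfrak l]$. By (A2), and since $\sigma$ is
defined over $K$, we have $\sigma=\rho(x^f)$ for a unique $x^f\in[\g_K,\g_K]$.

A faithful admissible $\rho$ exists by Lemma 2. Applying the above to $\rho\oplus\rho'$ we see that the
same element serves for any admissible $\rho'$. \qed

The element $x^f$ can be computed in any one faithful admissible representation, and it depends
linearly on finitely many values of $f$. So the following test is finite.

\stat{Theorem 1}{Let $x_1,\dots,x_n$ be a basis of the lattice $L^\circ$ and let $\hat L$ be the
$O$-span of $L$ and of all elements $x_i^f$. The intersection of the kernels of all limits of the
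chosen kind is
\[
(L\cap\ep\hat L)/\ep L\subset\g_0,
\]
and it is the kernel of one of them. In particular, a faithful limit exists if and only if
$x_i^f\in L$ for all $i$ and $f$.}

\pf For an admissible lattice $M$ put $L_M=\{y\in\g_K:\ yM\subset M\}$. The kernel of the
representation $\bar M$ is $(L\cap\ep L_M)/\ep L$. We have $L_{M\oplus M'}=L_M\cap L_{M'}$, and $L_M/L$
has finite length if $\g_K$ acts faithfully. Thus by Lemma 2 there is an admissible $M$ for which
$L^*=L_M$ is a lattice contained in all the other $L_{M'}$. By Lemma 1 it suffices to prove that
$L^*=\hat L$. The last assertion then follows, since if $\hat L\ne L$ there is $y\in\hat L\setminus L$
with $\ep y\in L$.

Lemma 3 gives $\hat L\subset L^*$. For the converse we use the following observation:
\begin{equation}\label{star}
\text{if $M'$ is admissible, every $L$-stable subspace of $\bar M'$ is $L^*$-stable.}
\end{equation}
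Indeed, the preimage of such a subspace in $M'$ is again an admissible lattice. (This refinement of
lattices is the linear counterpart of the N\'eron blow-up of group schemes, cf.\ \cite{WaWe}.)

Let $\pi:L^*\to\gl(\bar M)$ be the natural map. Its kernel is $\ep L^*$. Put $\fa=\pi(L)$ and
$\fb=\pi(L^\circ)$. By \eqref{star} and (A3) we have $\pi(L^*)\subset\fa^{\alg}$. Since
$[\fa,\fa]\subset\fb$, property (A2) shows that $\fb^{\alg}$ is an ideal of $\fa^{\alg}$. By (A4) there
are a tensor space $T$ over $M$ and $\fa$-stable subspaces $S_2\subset S_1\subset\bar T$ such that
$\fa^{\alg}$ acts on $R=S_1/S_2$ with kernel $\fb^{\alg}$.

Choose $\chi_1,\dots,\chi_k\in X$ such that the functionals $x\mapsto\chi_i(x)(0)$ form a basis of the
space dual to $L/L^\circ$. An element $x\in L$ acts on $R$ as $\sum\chi_i(x)(0)\,C_i$ with commuting
matrices $C_i$. The formula $x\mapsto\sum\chi_i(x)\,C_i$ makes $R'=R\otimes O$ an admissible lattice,
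and $\bar R'=R$ as an $L$-module.

Now let $y\in L^*$. Then $\chi_i(y)\in O$, because $\chi_i$ is admissible. Subtracting an element of $L$
we may assume that $\chi_i(y)(0)=0$ for all $i$, so that $y$ acts on $\bar R'$ as zero. The graph of
the projection $S_1\to\bar R'$ is an $L$-stable subspace of $\bar T\oplus\bar R'$. By \eqref{star} it
is stable under $y$, which means that $yS_1\subset S_2$. Hence $\pi(y)\in\fb^{\alg}$.

By (A1) the algebra $\fb^{\alg}$ is spanned by the matrices $\pi(x_i)$ and $f(\pi(x_i))=\pi(x_i^f)$.
Thus $L^*=\hat L+\ep L^*$, and $L^*=\hat L$ by Nakayama's lemma. \qed

\stat{Corollary 1}{For a generalized In\"on\"u--Wigner contraction with respect to $\h$ the following
conditions are equivalent: there is a faithful limit of the first kind; there is a faithful limit of
the second kind; the image of $\h'=\h\cap[\g,\g]$ in some (equivalently, every) faithful representation
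of $\g$ is algebraic.}

\pf Here $L\subset\g\otimes O$, so all representations of $\g$ are admissible, and $L\cap\g=\h$. Fix a
faithful one, $\rho$. For both kinds $\h'\subset L^\circ$, and for $x\in\h'$ we have
$\rho(x^f)=f(\rho(x))$, so that $x^f\in[\g,\g]$. If a faithful limit exists, then $x^f\in L^*=L$. Hence
$x^f\in\h'$, and $\rho(\h')$ is algebraic by (A1).

Conversely, let $\rho(\h')$ be algebraic. For the first kind $L^\circ$ has a basis consisting of
elements of $\h'$ and elements of $\ep\g\otimes O$. For the former $x^f\in\h'$, and for the latter
$x^f=0$. \qed

\stat{Corollary 2}{If $\g$ is solvable or $\g_0$ is nilpotent, then the contraction has a faithful
limit of the first kind.}

\pf In both cases $x^f$ lies in the radical of $\g_K$. In the second case this is so because
$\ad x^f=(\ad x)^f=0$. An element of the radical which lies in $[\g_K,\g_K]$ is nilpotent in every
representation. But $x^f$ is semisimple in a faithful one, so $x^f=0$. \qed

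\section{Examples of contractions}

In this section $\fs=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ is the complexified Lorentz algebra and
$h_1,h_2$ are the standard Cartan elements of its summands. Up to normalization, $i(h_1-h_2)$ generates
the rotations about an axis and $h_1+h_2$ generates the boosts along it.

\medskip
\noindent{\em Example 1.} Contract $\fs$, in the sense of In\"on\"u and Wigner, with respect to the line
spanned by the loxodromic generator
\[
x=(\alpha+i)h_1+(\alpha-i)h_2,\qquad \alpha\in\mathbb R,\quad\alpha\ne0 .
\]
The numbers $\alpha\pm i$ are linearly independent over $\Q$, so $x^f=h_1$ for a suitable $f$. Thus
$\hat L=L+Oh_1$, and the non-zero class of $\ep h_1$ in $\g_0$ is represented trivially in every limit.

No other contraction of $\fs$ to the same algebra $\g_0=\C x\ltimes\C^5$ has a faithful limit either.
Indeed, $L^\circ=L$ for any contraction of $\fs$, so a faithful limit would make $f(\ad x)$ an inner
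derivation of $\g_0$. But this operator has exactly two non-zero eigenvalues, while an inner derivation
has four or none.

\medskip
\noindent{\em Example 2.} Replace $x$ by $ph_1+qh_2$, with coprime positive integers $p,q$. By
Corollary 1 a faithful limit exists. Its dimension $N$ satisfies $2(N-1)\ge\max(p,q)$. Otherwise the
function $pa+qb$ is injective on the integer pairs with $|a|,|b|<N$. Then there is a polynomial $P$
such that $\rho(h_1)=P(\rho(x))$ in all $N$-dimensional representations, so $\rho_j(h_1)$ is bounded
and $\ep h_1$ is lost. Thus for general algebras $N$ cannot be bounded in terms of $n$.

\medskip
\noindent{\em Example 3.} The two kinds of limits are different. Let $\g=\fs\oplus\C e$ with $e$
central, and let $L$ be spanned by $\ep\fs$ and $x+\ep e$, with $x$ as in Example 1. For the first kind
$L^\circ=L$ and $(x+\ep e)^f=h_1\notin L$, so there is no faithful limit. For the second kind
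$L^\circ$ is spanned by $\ep\fs$ and $\ep^2e$, all the elements $x_i^f$ vanish, and a faithful limit
exists.

\section{Dimension of faithful limits for nilpotent algebras}

Let $\nu(n,c)$ be the least number such that every contraction of a nilpotent Lie algebra of dimension
at most $n$ and class at most $c$ has a faithful limit of dimension at most $\nu(n,c)$. Our upper bound
is proved for limits of the first kind and our lower bound for limits of the second kind, so either
kind may be used in this definition.

\subsection{Upper bound}

Birkhoff's construction \cite{birkhoff} works for contractions without change. Intersect $L$ with the
terms of the lower central series of $\g_K$, choose a basis of $L$ adapted to this flag, and give a
basis element weight $i$ if it lies in the $i$-th term but not in the next. The ordered monomials of
weight greater than $c$ span the power $I^{c+1}$ of the augmentation ideal of $U(\g_K)$. The remaining
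ones span an $L$-stable lattice $M$ in $U(\g_K)/I^{c+1}$, and this representation comes from one of
$\g$. Since $x\cdot1=x$, the limit $\bar M$ is faithful. Thus
\begin{equation}\label{upper}
\nu(n,c)\le\binom{n+c}{c}\le(n+1)^c .
\end{equation}

\subsection{A current algebra and its contraction}

Fix integers $s\ge m\ge1$ and put
\[
r=s+2m,\qquad k=16m,\qquad d=6k+5,\qquad \phi(u)=1+u^4 .
\]
Let $A=\C[[u,v]]/(u^d,v^d)$ and let $\fm$ be its maximal ideal. A function holomorphic at the origin
defines an element of $A$ through its Taylor series.

Let $\mathcal E$ be the space of rational functions $P(u)/\phi(u)^{k+1}$ with $\deg P\le6k+3$. Taylor
expansion maps $\mathcal E$ bijectively onto $\C[[u]]/(u^{d-1})$. Fix a root $\zeta$ of $\phi$, and let
$\ell$ be the functional on $\C[[u]]/(u^{d-1})$ which corresponds to the residue at $\zeta$ on
$\mathcal E$. Then $\lambda=\ell\otimes\ell$ is a functional on $A'=\C[[u,v]]/(u^{d-1},v^{d-1})$, and
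\[
\omega(a,b)=\lambda(a_ub_v-a_vb_u)
\]
is a well defined skew-symmetric form on $A$ (subscripts denote partial derivatives). The Leibniz rule
gives $\omega(ab,e)+\omega(be,a)+\omega(ea,b)=0$. Consequently, as for all central extensions of
current algebras \cite{KL}, the formula
\begin{equation}\label{br}
[X\otimes a,Y\otimes b]=[X,Y]\otimes ab+\tr(XY)\,\omega(a,b)\,z
\end{equation}
defines a Lie algebra $\g=(\gl_r\otimes\fm)\oplus\C z$ with $z$ central. It has dimension
$r^2(d^2-1)+1$ and is nilpotent of class at most $2d-1=192m+9$.

Let $V_j$ be the space of functions $P(u,v)/(\phi(u)\phi(v))^j$, where $P$ has degree at most $6j$ in
each variable. Then $V_j\subset V_{j+1}$ and $V_iV_j\subset V_{i+j}$.

\stat{Lemma 4}{The form $\omega$ vanishes on $V_i\times V_j$ if $i+j\le k$, whereas
\[
\omega(\log\phi(u),\log\phi(v))=1 .
\]}

\pf Let $a\in V_i$ and $b\in V_j$. The function $a_ub_v-a_vb_u$ can be written with denominator
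$(\phi(u)\phi(v))^{i+j+1}$ and a numerator of degree at most $6(i+j)+3$ in each variable. So it lies in
$\mathcal E\otimes\mathcal E$, where $\lambda$ is the double residue at $(\zeta,\zeta)$. This residue is
zero, because the function equals $(ab_v)_u-(ab_u)_v$. On the other hand, $\phi'/\phi$ lies in
$\mathcal E$ and has residue $1$ at $\zeta$. \qed

Let $\fm_j\subset\fm$ be the image of the functions in $V_j$ which vanish at the origin. Put
$F_j=\gl_r\otimes\fm_j$ for $j\le k$ and $F_j=\g$ for $j>k$. Then $F_0=0$, and
$[F_i,F_j]\subset F_{i+j}$ by Lemma 4. Choose a basis $\{e_i\}$ which is adapted to this filtration and
contains $z$, and let $w_i$ be the least $j$ with $e_i\in F_j$. The transformation
\begin{equation}\label{W}
We_i=\ep^{w_i}e_i
\end{equation}
is a generalized In\"on\"u--Wigner contraction. It multiplies $F_1$ by $\ep$ and $z$ by $\ep^{k+1}$.

Both ends of this contraction have small faithful representations. The algebra $\g_0$ is graded in
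positive degrees, so it acts faithfully on its extension by the grading derivation, which has dimension
$\dim\g+1$.

For $\g$ consider the invariant form $B(X\otimes a,Y\otimes b)=\tr(XY)\lambda(ab)$ on $\gl_r\otimes A'$.
Let $\xi\in\gl_r\otimes\fm$ and $z$ act on $\C\oplus(\gl_r\otimes A')\oplus\C$ by
\[
\xi\cdot(\alpha,\eta,\beta)=\bigl(0,\ [\xi,\eta]+\alpha\xi_v,\ B(\xi_u,\eta)\bigr),\qquad
z\cdot(\alpha,\eta,\beta)=(0,0,\alpha).
\]
This is a representation, because the partial derivatives obey the Leibniz rule, $B$ is invariant, and
$B(\xi_u,\xi'_v)-B(\xi'_u,\xi_v)$ is the coefficient of $z$ in $[\xi,\xi']$. The natural representation
in $A^r$ has kernel $\C z$. The sum of the two is therefore faithful, and its dimension is
$r^2(d-1)^2+2+rd^2\le2\dim\g$.

\subsection{Identities in representations of small dimension}

\stat{Lemma 5}{Let $p_{it}$, $q_{it}$ and $c_i$, where $1\le i\le m$ and $1\le t\le s$, be $N\times N$
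matrices. Suppose that $[p_{it},q_{it}]=c_i$, that $[p_{it},q_{i't'}]=0$ for $t\ne t'$, and that each
$[p_{it},q_{i't}]$ commutes with all the matrices $p_{i''t''}$. If $N^2<\binom sm$, then
$c_1c_2\cdots c_m=0$.}

\pf For a subset $T=\{t_1<\dots<t_m\}$ of $\{1,\dots,s\}$ put
\[
Q_T=q_{1t_1}\cdots q_{mt_m},\qquad D_T=\ad p_{1t_1}\circ\dots\circ\ad p_{mt_m}.
\]
Expand $D_TQ_{T'}$ by the Leibniz rule. The derivation $\ad p_{it}$ acts non-trivially only on a factor
$q$ with second index $t$. Hence $D_TQ_{T'}=0$ for $T\ne T'$, and $D_TQ_T=c_1\cdots c_m$. If this
product is not zero, the $\binom sm$ matrices $Q_T$ are linearly independent. \qed

Let $E_{ij}$ be the matrix units of $\gl_r$. For $1\le j\le m$ put
\[
X_j=\sum_{i\le j}E_{i,m+i},\qquad Y_j=\sum_{i\le j}E_{m+i,i},\qquad H_j=[X_j,Y_j].
\]
Let $\Sigma$ be the set of elements $X_j\otimes a$ and $Y_j\otimes a$, where $a$ is one of the
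functions $u^2$, $u^2/\phi(u)$, $v^2$, $v^2/\phi(v)$. These functions belong to $V_1$, so
$\Sigma\subset F_1$.

\stat{Lemma 6}{There is a non-commutative polynomial $\Phi$ of degree at most $16(m-1)$ in the elements
of $\Sigma$ such that $\rho(z)=\rho(\Phi)$ in every representation $\rho$ of $\g$ whose dimension $N$
satisfies $N^2<\binom sm$.}

\pf We first show that
\begin{equation}\label{nil}
\rho(\xi)^m=0\quad(\xi\in\Sigma),\qquad\rho(z)^m=0 .
\end{equation}
Each of the four functions $a$ is a product $a'a''$ of two elements of $\fm$. Take any indices
$j_1,\dots,j_m\in\{1,\dots,m\}$ and put
\[
p_{it}=\rho(E_{j_i,\,2m+t}\otimes a'),\qquad q_{it}=\rho(E_{2m+t,\,m+j_i}\otimes a'').
\]
By \eqref{br} we have $[p_{it},q_{i't'}]=\delta_{tt'}\,\rho(E_{j_i,\,m+j_{i'}}\otimes a)$, and these
matrices commute with all the $p$'s. By Lemma 5 every product of $m$ matrices of the form
$\rho(E_{j,m+j}\otimes a)$ vanishes. Hence $\rho(X_j\otimes a)^m=0$. Interchanging the indices $j$ and
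$m+j$ gives the same for $Y_j$. For $z$ apply Lemma 5 to
\[
p_{it}=\rho(E_{tt}\otimes\log\phi(u)),\qquad q_{it}=\rho(E_{tt}\otimes\log\phi(v)),
\]
whose commutators are $\delta_{tt'}\rho(z)$ by Lemma 4. This proves \eqref{nil}.

Next we use the commutator which defines the Steinberg symbol in algebraic $K$-theory \cite{milnor}.
Let $G$ be the simply connected group with Lie algebra $\g$. Its quotient by $\exp(\C z)$ is the matrix
group $1+\gl_r\otimes\fm$. Writing $\phi=\phi(u)$, we have
\[
\begin{pmatrix}1&0\\-u^2/\phi&1\end{pmatrix}
\begin{pmatrix}1&u^2\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\u^2&1\end{pmatrix}
\begin{pmatrix}1&-u^2/\phi\\0&1\end{pmatrix}
=\begin{pmatrix}\phi&0\\0&1/\phi\end{pmatrix}.
\]
Therefore the element
\[
g_j=e^{-Y_j\otimes u^2/\phi}\;e^{X_j\otimes u^2}\;e^{Y_j\otimes u^2}\;e^{-X_j\otimes u^2/\phi}
\]
of $G$ equals $\exp(H_j\otimes\log\phi(u))$ up to a central factor. Let $g'_j$ be the same element with
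$v$ in place of $u$. Since $\tr H_j^2=2j$, Lemma 4 gives
$[H_j\otimes\log\phi(u),H_j\otimes\log\phi(v)]=2jz$. This bracket is central, so
\begin{equation}\label{symbol}
g_j\,g'_j\,g_j^{-1}\,{g'_j}^{-1}=e^{2jz},\qquad j=1,\dots,m .
\end{equation}

The representation $\rho$ integrates to $G$. The left-hand side of \eqref{symbol} is a product of
sixteen exponentials $e^{\pm\xi}$ with $\xi\in\Sigma$. By \eqref{nil} each of them may be replaced by
its Taylor polynomial of degree $m-1$. Thus $e^{2j\rho(z)}$ is a fixed polynomial of degree at most
$16(m-1)$ in $\rho(\Sigma)$.

Finally, again by \eqref{nil}, $e^{2t\rho(z)}$ is a polynomial in $t$ of degree less than $m$. By
Lagrange interpolation its derivative $2\rho(z)$ at $t=0$ is a fixed linear combination of its values
at $t=1,\dots,m$. \qed

\subsection{Lower bound}

\stat{Theorem 2}{For all integers $s\ge m\ge1$ there is a generalized In\"on\"u--Wigner contraction of
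a nilpotent Lie algebra $\g$ of dimension $n\le(s+2m)^2(96m+5)^2$ and class at most $192m+9$ with the
following properties. Both $\g$ and $\g_0$ have faithful representations of dimension at most $2n$.
Every faithful limit, of either kind, has dimension
\[
N\ge\binom sm^{1/2}.
\]
In particular, for $s=2m$ we have $N\ge2^{\,n^{1/4}/41}$.}

\pf Take the contraction \eqref{W}. The small representations were given in Subsection 5.2. Suppose that
$\rho_0$ is the limit of representations $\rho_j$ of dimension $N$ with $N^2<\binom sm$. For
$\xi\in\Sigma\subset F_1$ the matrices $\ep_j\rho_j(\xi)$ converge, so $\rho_j(\xi)=O(|\ep_j|^{-1})$.
By Lemma 6, $\rho_j(z)=O(|\ep_j|^{-16(m-1)})$. Hence
\[
\rho_0(z)=\lim\ep_j^{16m+1}\rho_j(z)=0,
\]
and $\rho_0$ is not faithful. For $s=2m$ we have $n\le(4m)^2(101m)^2<(20.5\,m)^4$ and
$\binom{2m}{m}\ge2^m$, which gives the last assertion. \qed

\stat{Corollary 3}{If $201\le c\le n^{1/5}$, then $n^{c/8000}\le\nu(n,c)\le(n+1)^c$.}

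\pf The upper bound is \eqref{upper}. For the lower one put $m=\lfloor(c-9)/192\rfloor$ and
$s=\lfloor\sqrt n/c\rfloor-2m$. Then $c/400\le m\le c/192$, and
\[
\frac sm\ge\frac{192\sqrt n}{c^2}-3\ge n^{1/10}.
\]
The algebra of Theorem 2 has class at most $c$ and dimension at most $n$. Therefore
$\nu(n,c)\ge(s/m)^{m/2}\ge n^{c/8000}$. \qed

\section{Discussion}

We have determined when the methods of In\"on\"u and Wigner lead to a faithful matrix representation of
a contracted algebra. There is only one obstruction. If a generator stays bounded, so do the spectral
projectors belonging to the limits of its eigenvalues, and a combination of these projectors may
represent another element of the algebra, which the contraction needs to be unbounded. This cannot
happen for solvable algebras, but it does happen for the Lorentz algebra.

Even when there is no obstruction, the size of the limit is not governed by the sizes needed at the two
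ends. In Theorem 2 each algebra of the family has a faithful representation of linear dimension, yet no
family of representations of polynomial or quasi-polynomial dimension remains faithful at $\ep=0$. The
reason is that $z$ is not a combination of short commutators of the elements of $F_1$, whereas in every
small representation it is a combination of short products of them.

It follows that any construction of faithful representations which is continuous along all contractions
must have dimension at least $2^{n^{1/4}/41}$ for infinitely many $n$. This is a statement about
families, and it gives no lower bound in Ado's theorem for a single algebra. We have not tried to
optimize the numerical constants, and we do not claim that the exponent $1/4$ is the best possible.

\end{document}
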